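\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\kk}{\mathbf k}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\Ntr}{\NN_{\mathrm{tr}}}
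\newcommand{\ev}{\overline{\mathrm{ev}}}

\title{Sharp Height Gaps for Dynamical Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weil height, rational maps, height gaps, $p$-adic interpolation, determinant method}
\subjclass[2020]{11G50, 37P55, 14E05}

\begin{document}

\begin{abstract}
Let $a_n=f(\Phi^n(x))$, where $\Phi\colon X\dra X$ and $f\colon X\dra\PP^1$ are rational maps over $\Qbar$. Bell, Hu, and Satriano bounded $h(a_n)$ from below by a small multiple of $\log n$ outside a set of density zero. We prove that, outside a set of density zero and along each residue class of a suitable modulus, $h(a_n)/\log n$ tends to infinity unless $a_n$ is a rational function of $n$. In particular, the optimal constant in their theorem is $1$. When $\Phi$ and $f$ are morphisms, we show that the next order of growth after $\log n$ is $n$, which is best possible. When $\Phi$ is \'etale, we show that at most $H(\log N)^{O(1)}$ indices $n\le N$ in the non-rational classes have $h(a_n)\le H$.
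\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bell, Ghioca, and Satriano \cite{BGS} asked how slowly the values of a rational function along an orbit can grow in height. The sequences in question include linear recurrence sequences, the coefficients of $D$-finite power series, and the solutions of non-linear rational recurrences. In this paper we determine all such sequences whose height is $O(\log n)$ on a set of positive upper density. For morphisms, we also determine the size of the gap above them.

Throughout, $X$ is a quasi-projective variety, and $\Phi\colon X\dra X$ and $f\colon X\dra\PP^1$ are rational maps, all over $\Qbar$. We take $x\in X(\Qbar)$ such that $\Phi$ and $f$ are defined at every point of the orbit of $x$, and we put
\[
a_n=f(\Phi^n(x)),\qquad n\in\NN=\{0,1,2,\dots\}.
\]
We write $h$ for the absolute logarithmic Weil height. The height of a vector, or of a polynomial, is the height of the projective point given by its entries or coefficients. A \emph{progression} is a set $r+L\NN$ with $r\ge0$ and $L\geq1$.

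\begin{conjecture}[{$\liminf$ Height Gap Conjecture, \cite[Conjecture 1.6]{BGS}}]\label{conj}
If $X$ is irreducible, the orbit of $x$ is Zariski dense, and $f$ is non-constant, then $\liminf h(a_n)/\log n>0$.
\end{conjecture}

This conjecture implies the Dynamical Mordell--Lang Conjecture over $\Qbar$ \cite{BGS}. Bell, Hu, and Satriano \cite[Theorems 1.2, 1.4, and 1.5]{BHS} proved its $\limsup$ analogue, and proved the conjecture itself outside a set of density zero.\footnote{In the arXiv version of \cite{BHS}, Theorems 1.4 and 1.5 assume only that $(a_n)$ takes infinitely many values. In that generality one has to separate residue classes, as $a_n=(1+(-1)^n)n$ shows.} Their lower bound for $h(a_n)/\log n$ comes from counting points of bounded height. It is a small constant depending on $\dim X$ and on the field of definition. Our first result finds the exact value of the limit, with no hypothesis on $X$, $\Phi$, or $f$.

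\begin{theorem}[Sharp $\liminf$ Height Gaps]\label{thm:sharp}
There are an integer $L\ge1$ and a set $S\subset\NN$ of density zero such that each residue class $\cP$ modulo $L$ satisfies exactly one of the following.
\begin{enumerate}
\item There is a morphism $R\colon\PP^1\to\PP^1$ with $a_n=R(n)$ for all large $n\in\cP$. In this case $h(a_n)=\deg(R)\log n+O(1)$ on $\cP$.
\item We have $\displaystyle\lim_{n\in\cP\smallsetminus S}\frac{h(a_n)}{\log n}=\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}[The optimal constant]\label{cor:constant}
Under the hypotheses of Conjecture~\ref{conj}, there is a set $S$ of density zero with
\[
\liminf_{n\notin S}\frac{h(a_n)}{\log n}\ge1.
\]
\end{corollary}

Equality holds for $a_n=n$. Let $\Ntr$ be the union of the classes in Theorem~\ref{thm:sharp} for which (1) fails. The sequence $a_n=2^n$ shows that one cannot hope for more than linear growth on $\Ntr$. For morphisms we obtain linear growth.

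\begin{theorem}[Linear Height Gaps]\label{thm:linear}
Suppose that $\Phi$ is a morphism, and that either $f$ is a morphism or $\Phi$ is unramified. For every $\delta>0$ there is an $\epsilon>0$ such that
\[
\{n\in\Ntr: h(a_n)\le\epsilon n\}
\]
has upper density at most $\delta$. In particular, $\limsup_{n\in T}h(a_n)/n>0$ for every $T\subseteq\Ntr$ of positive upper density.
\end{theorem}

Thus, for any function $\omega(n)\to\infty$, we have $h(a_n)\ge n/\omega(n)$ for all $n\in\Ntr$ outside a set of density zero. The closest earlier result is due to Dimitrov \cite[Theorem 1.4]{Dim}. For polynomial maps of $\bA^r$, he proved the conclusion of the next corollary under the assumption $\limsup\log h(a_n)/\log n<1/r$.

\begin{corollary}[Polynomial maps]\label{cor:poly}
Let $X=\bA^r$, and let $\Phi$ and $f$ be polynomial. If $h(a_n)=o(n)$, then there is an $L\ge1$ such that $a_n$ is eventually a polynomial in $n$ on each residue class modulo $L$.
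\end{corollary}

For unramified maps, and so for \'etale maps and automorphisms, we can count the values of any given height.

\begin{theorem}[Counting values of small height]\label{thm:count}
Suppose that $\Phi$ is an unramified morphism. There are constants $C$ and $\kappa$ such that for all $H\ge1$ and $N\ge3$,
\[
\#\{n\in\Ntr: n\le N,\ h(a_n)\le H\}\le CH(\log N)^{\kappa}.
\]
\end{theorem}

By the example $2^n$, this is optimal up to the power of $\log N$. Taking $H=\log N$ shows that Conjecture~\ref{conj} holds for unramified morphisms outside a set with only $O((\log N)^{\kappa+1})$ elements up to $N$. The same bounds hold for arbitrary dominant rational maps if the starting point is suitably chosen.

\begin{corollary}[Dense sets of starting points]\label{cor:general}
Let $X$ be irreducible, let $\Phi$ be any dominant rational self-map, and let $f$ be any rational function. The conclusions of Theorems~\ref{thm:linear} and~\ref{thm:count} hold for a Zariski dense set of points $x\in X(\Qbar)$.
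\end{corollary}

We do not prove Conjecture~\ref{conj} itself. Nor do we prove the linear gap for every orbit of every rational map, or that $\epsilon$ in Theorem~\ref{thm:linear} can be taken independent of $\delta$.

Theorems~\ref{thm:linear} and~\ref{thm:count} are proved by applying a transcendence argument, together with two zero estimates, to a $p$-adic interpolation of the orbit. The difficulty in Theorem~\ref{thm:sharp} is that no such interpolation need exist, since the orbit may meet the indeterminacy locus modulo every prime. We instead interpolate the orbit of a generic point, and transfer a non-vanishing statement from that orbit to ours. The determinant method then shows that logarithmic growth forces $f$ to factor through a map whose iterates have bounded degree. Such a map is birationally an automorphism, and the linear gap applies to it.

\section{Preliminary results on orbits}

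\subsection{Reduction to dense orbits}

We use the following form of Weak Dynamical Mordell--Lang.

\begin{theorem}[{Bell--Ghioca--Tucker \cite[Corollary 1.5]{BGT15}}]\label{thm:wdml}
Let $\Psi$ be a rational self-map of a quasi-projective variety over any field, let $y$ be a point with well-defined orbit, and let $Z$ be a closed subset. Then $\{n:\Psi^n(y)\in Z\}$ is the union of finitely many progressions and a set of density zero.
\end{theorem}

\begin{definition}
A \emph{system} over a number field $K$ consists of a geometrically irreducible quasi-projective variety $Y/K$, a rational self-map $\Psi$ over $K$, a well-defined and Zariski dense orbit $y_n=\Psi^n(y_0)\in Y(K)$, and functions $t,a\in F=K(Y)$ which are regular at every $y_n$, with $t(y_n)=n$. The system is \emph{transcendental} if $a$ is transcendental over $K(t)$.
\end{definition}

For a system we write $u(n)=u(y_n)$ for $u\in F$, and $a_n=a(n)$. The map $\Psi$ is dominant, and $\sigma=\Psi^*\colon F\to F$ satisfies $\sigma t=t+1$.

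\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item In a system, $\{y_n:n\in\cP\}$ is dense for every progression $\cP$. Hence the orbit meets any proper closed subset at a set of times of density zero.
\item Let $F_0$ be a finite extension of $\Qbar(t)$ with a $\Qbar$-embedding $\sigma\colon F_0\to F_0$ such that $\sigma t=t+1$. Then $F_0=\Qbar(t)$.
\item If a system is not transcendental, then $a\in\Qbar(t)$. If it is transcendental, then $a_n$ agrees with a rational function of $n$ on no progression.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W$ be the closure of $\{y_{r+Lm}:m\in\NN\}$. Then $Y$ is the union of a finite set and the closures of the images of $W$ under $\Psi^i$, for $0\le i<L$. So $\dim W=\dim Y$. The second assertion follows from Theorem~\ref{thm:wdml}.

(2) Comparing degrees over $\Qbar(t)$ shows that $\sigma$ is onto. The finite set of branch points of $F_0$ in $\bA^1$ is therefore invariant under translation by $1$, so it is empty. The Riemann--Hurwitz formula gives $F_0=\Qbar(t)$.

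(3) Apply (2) to the algebraic closure of $\Qbar(t)$ in $\Qbar(Y)$. The second assertion follows from (1).
\end{proof}

By (1), we can restrict a system to a progression $r+L\NN$, replacing $\Psi$, $y_0$, $t$ by $\Psi^L$, $y_r$, $(t-r)/L$.

\begin{lemma}\label{lem:reduction}
Let $a_n=f(\Phi^n(x))$. There is an $L\ge1$ such that every residue class modulo $L$ contains an $r$ for which $(a_{r+Lm})_{m\in\NN}$ is, after a M\"obius transformation, the sequence of a system.
\end{lemma}

\begin{proof}
The $a_n$ are defined over a number field. Applying $z\mapsto1/(z-\beta)$ with $\beta$ outside that field makes them all finite. Consider the orbit $z_n=(n,\Phi^n(x))$ in $\bA^1\times X$. If the closure of $\{z_n:n\in\cP\}$ is irreducible for a progression $\cP$, it gives a system. Otherwise, apply Theorem~\ref{thm:wdml} to each irreducible component. This shows that $\cP$ is the union of a set of density zero and finitely many progressions, each sent into a single component. The part of $\cP$ outside these progressions is eventually periodic and of density zero, hence finite. We conclude by Noetherian induction and by passing to a common modulus.
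\end{proof}

M\"obius transformations change heights by $O(1)$. We take $L$ in Theorem~\ref{thm:sharp} from Lemma~\ref{lem:reduction}. By Lemma~\ref{lem:basic}(3), $\Ntr$ is then the union of the classes whose systems are transcendental.

\subsection{\texorpdfstring{$p$}{p}-adic interpolation}

Let $\kk$ be a finite extension of $\QQ_p$, with $|p|=1/p$. For a power series $\varphi=\sum b_iz^i$ converging on $|z|\le\rho$, put $\|\varphi\|_\rho=\max|b_i|\rho^i$.

\begin{definition}
A sequence $(a_n)$ in $\PP^1(\kk)$ is \emph{analytic} if $\NN$ is, up to a finite set, a finite union of progressions $r+L\NN$ on each of which $a_{r+Lm}=g(m)$ for a locally analytic map $g\colon\ZZ_p\to\PP^1(\kk)$. It is \emph{almost analytic} if we require only that, for some $c>0$, the chordal distance from $a_{r+Lm}$ to $g(m)$ be at most $e^{-cm}$ for $m$ outside a set of density zero. We use the same terms for a sequence in $\PP^1(K)$ if they apply under some embedding $K\subset\kk$.
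\end{definition}

Both properties are preserved by M\"obius transformations and by restriction to progressions.

\begin{remark}\label{rem:normal}
Suppose that the sequence of a system is almost analytic. Choose an algebraic number $\beta\notin\kk$, adjoin it to $K$ and $\kk$, and replace $a$ by $1/(a-\beta)$. The maps $g$ then have no poles on $\ZZ_p$. After splitting into finitely many progressions and multiplying $a$ by a power of $p$, we may assume that there is a single power series $g$, converging on $|z|\le p$, with
\[
\|g\|_p\le1,\qquad |a_n-g(n)|\le e^{-cn}\ \text{ outside a set of density zero.}
\]
In the analytic case we may assume that $a_n=g(n)$ for all $n$.
\end{remark}

The next lemma is a version of results of Bell, Ghioca, and Tucker; see \cite{BGT10} and \cite[Section 11.11]{BGT16}. We include a proof, based on Poonen's method \cite{Poo}, because we need to allow singular varieties.

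\begin{lemma}\label{lem:interp}
Suppose that $p\ge3$ and that $\kk/\QQ_p$ is unramified, with ring of integers $\cO$. Let $\mathcal X$ be an $\cO$-scheme of finite type, let $\Phi\colon\mathcal X'\to\mathcal X$ be a morphism from an open subscheme, and let $x_n\in\mathcal X'(\cO)$ satisfy $\Phi(x_n)=x_{n+1}$.
\begin{enumerate}
\item If $f\colon\mathcal X\to\PP^1_{\cO}$ is a morphism, then $(f(x_n))$ is almost analytic.
\item Suppose that $\Phi$ is unramified. Let $f$ be a morphism to $\PP^1_\kk$ from an open subset of $\mathcal X_\kk$ that contains $x_n$ for $n$ outside a set of density zero. Then $f(x_n)$ is defined for all large $n$, and this sequence is analytic.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit is eventually periodic modulo $p$. Passing to progressions, we may assume that all $x_n$ have the same reduction $\bar x$. Embed an affine neighborhood $\mathcal U$ of $\bar x$ as a closed subscheme of $\bA^M_\cO$, with $x_0$ at the origin. Near $\bar x$, the map $\Phi$ is the restriction of a map $\widetilde\Phi$ whose coordinates are quotients of polynomials over $\cO$, with denominators that are units at the origin. Then $G(z)=p^{-1}\widetilde\Phi(pz)$ has coordinates in the Tate algebra $\cO\langle z_1,\dots,z_M\rangle$, and it is an affine map modulo $p$.

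If $\Phi$ is unramified, we can make this affine map invertible. Indeed, its linear part is injective on the tangent space at $\bar x$ of the special fiber of $\mathcal U$. By adding linear combinations of the equations of $\mathcal U$ to the coordinates of $\widetilde\Phi$, we can change the linear part by any linear map vanishing on that space.

The affine self-maps of a finite vector space form a finite monoid. So some iterate $G^L$ is idempotent modulo $p$, and it is the identity modulo $p$ in the unramified case. The operator $\mathsf G\varphi=\varphi\circ G^L$ on the Tate algebra satisfies $\mathsf G^2\equiv\mathsf G\pmod p$. Iterating $\mathsf T\mapsto3\mathsf T^2-2\mathsf T^3$, starting from $\mathsf G$, gives in the limit an idempotent operator $\mathsf e\equiv\mathsf G\pmod p$ that commutes with $\mathsf G$. In the unramified case $\mathsf e=1$. Writing $\mathsf G=\mathsf e+p\mathsf D$, we get
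\[
\mathsf G^m=\mathsf e\sum_{i\ge0}\binom mi p^i\mathsf D^i+(1-\mathsf e)p^m\mathsf D^m .
\]
Since $|p^i/i!|\to0$, it follows that for each $\varphi$ in the Tate algebra and each $r$ there is a $g\in\cO\langle m\rangle$ with $|\varphi(x_{r+Lm}/p)-g(m)|\le p^{-m}$. In the unramified case there is no error term.

Part (1) follows because $f$ or $1/f$ is regular at $\bar x$. In (2), we have $x_{r+Lm}=\gamma(m)$ with $\gamma\in\cO\langle m\rangle^M$. Choose polynomials $q_0,q_1,q_2$ such that $f=[q_1:q_2]$ on a neighborhood $\{q_0\ne0\}$ of one of these points. By Strassmann's theorem, $q_0\circ\gamma$ has finitely many zeros. Moreover, $[q_1\circ\gamma:q_2\circ\gamma]$ extends to a locally analytic map on $\ZZ_p$.
\end{proof}

The following construction is due to Amerik \cite{Ame}.

\begin{lemma}\label{lem:ball}
Let $\Psi$ be a dominant rational self-map of a geometrically irreducible variety $Y$ over a number field $K$, and let $U\subseteq Y$ be a smooth dense open set. There are an embedding $K\subset\kk$ and a non-empty open set $\mathcal B\subseteq U(\kk)$ with the following property. For $y\in\mathcal B$, the orbit of $y$ is well defined and stays in $U$, and $(u(\Psi^n(y)))$ is analytic for every morphism $u\colon U\to\PP^1$.
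\end{lemma}

\begin{proof}
At all but finitely many primes of $K$, the variety $U$ has a smooth model $\mathcal U$ with geometrically irreducible special fiber, and $\Psi$ gives an \'etale morphism $\mathcal U'\to\mathcal U$ on an open subscheme meeting that fiber. Choose such a prime that is odd and unramified, with residue field $\mathbb F_q$.

Hrushovski's theorem \cite[Theorem 0.1]{Var} says that an irreducible self-correspondence with dominant projections, on an irreducible variety over $\overline{\mathbb F}_q$ defined over $\mathbb F_q$, meets the graph of every sufficiently high power of Frobenius. So $\Psi(\bar y)=\mathrm{Fr}_q^m(\bar y)$ for some $m$ and some $\bar y\in\mathcal U'(\overline{\mathbb F}_q)$. Frobenius commutes with $\Psi$ and preserves $\mathcal U'$, so the whole orbit of $\bar y$ lies in $\mathcal U'$. Take $\kk$ unramified with $\bar y$ defined over its residue field, let $\mathcal B$ be the set of lifts of $\bar y$, and apply Lemma~\ref{lem:interp}(2).
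\end{proof}

\subsection{A probability space of times}\label{sec:loeb}

We handle sets of positive density by ergodic theory, as Gignac \cite{Gig} and Petsche \cite{Pet} did for Weak Dynamical Mordell--Lang. Fix a system, integers $N_j\to\infty$, and a non-principal ultrafilter on the indices $j$. The phrase \emph{for most $j$} refers to this ultrafilter, and a star denotes an ultrapower. Put $N=(N_j)\in\NN^*$ and
\[
\Omega=\{n\in\NN^*:n<N\}.
\]
The Loeb measure \cite{Loe} is a countably additive probability measure $\mu$ on $\Omega$. It gives the internal set defined by sets $T_j\subseteq[0,N_j)$ the measure $\lim|T_j|/N_j$, the limit being along the ultrafilter. Every set of positive measure contains an internal set of positive measure. The map $n\mapsto n+1\bmod N$ preserves $\mu$, so the theorems of Poincar\'e and Birkhoff apply.

The $K$-variety $Y$ has countably many closed subsets. So by Lemma~\ref{lem:basic}(1), after removing a null set we may assume that $\Omega+1\subseteq\Omega$, and that for $n\in\Omega$ the point $y_n\in Y(K^*)$ lies in no proper closed subset defined over $K$. Then $u\mapsto u(n)$ is a field embedding $F\to K^*$, and $(\sigma u)(n)=u(n+1)$.

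\section{Linear Height Gaps: Proof of Theorem~\ref{thm:linear}}

\subsection{A zero estimate}

\begin{lemma}\label{lem:zero}
Consider a transcendental system. Let $P_j\in K[t,z]$ be non-zero polynomials with $\deg_zP_j$ bounded and $\deg_tP_j=o(N_j)$, and put $P=(P_j)$. Then $P(n,a_n)\ne0$ for almost every $n\in\Omega$.
\end{lemma}

\begin{proof}
Write $P=\sum_{l<D}p_l(t)z^l$ with $p_l\in K[t]^*$. Let $\Lambda\subset K(t)^*$ be the field generated over $K(t)$ by all $p_l(t+i)$ with $i\in\NN$. It is countable, and each of its elements is represented by rational functions of degree $o(N_j)$. So for almost every $n$, no non-zero element of $\Lambda$ has a zero or pole at $n$.

Choose an affine open set $U\subseteq Y$ on which $t$ and $a$ are regular, and put $R=\Lambda\otimes_{K[t]}K[U]$. For $n$ as above, let $\fq_n$ be the kernel of evaluation at $n$, a homomorphism $R\to K^*$. The ring $R$ is countable and Noetherian, so it has countably many ideals. If the lemma fails, there is therefore an ideal $\fq=(Q_1,\dots,Q_r)$, with $Q_1=P(t,a)$, such that $\Omega_\fq=\{n:\fq_n=\fq\}$ has positive measure.

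Represent $Q_i$ by elements $Q_{i,j}$ of $K(t)\otimes_{K[t]}K[U]$. These are functions on the generic fiber of $t\colon U\to\bA^1$. Let $W_j$ be the closure in $Y$ of the common zero set of $Q_{1,j},\dots,Q_{r,j}$ on that fiber. Since $a$ is transcendental over $K(t)$, we have $W_j\ne Y$. The $Q_{i,j}$ lie in a fixed finite-dimensional $K(t)$-vector space. By B\'ezout's inequality, $W_j$ has at most $b$ irreducible components, with $b$ independent of $j$.

\emph{First claim: if $n=(n_j)\in\Omega_\fq$, then $y_{n_j}\in W_j$ for most $j$.}
By generic flatness, there is a finitely generated $K[t]$-algebra $\Lambda_0\subseteq\Lambda$ over which the $Q_i$ are defined and over which $(\Lambda_0\otimes_{K[t]}K[U])/(Q_1,\dots,Q_r)$ is flat. As $\Lambda_0$ is finitely presented, its inclusion in $K(t)^*$ is represented by $K[t]$-algebra homomorphisms $\Lambda_0\to K(t)$. For most $j$, the $j$th of these lands in the local ring $K[t]_{(t-n_j)}$. The scheme cut out by the $Q_{i,j}$ over this local ring is flat, so its generic fiber is dense in it. It contains $y_{n_j}$ for most $j$, which proves the claim.

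\emph{Second claim: if $n,n+k\in\Omega_\fq$ with $k\in\NN$, then for most $j$ the map $\Psi^k$ sends each component of $W_j$ through $y_{n_j}$ into a component through $y_{n_j+k}$.}
Let $\sigma$ act on $\Lambda$ by translation, and hence on $\Lambda\otimes_{K(t)}F\supseteq R$. Choose a non-zero $w\in K[U]$ such that $\Psi^k$ maps $\{w\ne0\}$ regularly into $U$ and all the elements $w\,\sigma^kQ_i$ lie in $R$. These elements vanish at $n$, so they lie in $\fq$. For most $j$ we thus have
\[
w\cdot(Q_{i,j}\circ\Psi^k)\in(Q_{1,j},\dots,Q_{r,j})\quad\text{for all }i,\qquad w(y_{n_j})\ne0.
\]
Hence $\Psi^k$ sends the generic point of any component through $y_{n_j}$ into $W_j$. The closure of its image is irreducible and contains $y_{n_j+k}$, as claimed.

By Poincar\'e recurrence, $\Omega_\fq$ contains $n+k_0,\dots,n+k_b$ for some $n$ and some integers $0=k_0<\dots<k_b$. For a suitable $j$, the two claims give $b+1$ components of $W_j$, each containing a point of the orbit and each sent into the next. Two of them coincide. So a proper closed subset containing some $y_m$ is sent into itself by some $\Psi^k$ with $k\geq1$. Since $\Psi^k$ is regular along the orbit, this subset contains $y_{m+ki}$ for all $i$. This contradicts Lemma~\ref{lem:basic}(1).
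\end{proof}

\subsection{The auxiliary polynomial}

We use two standard facts. \emph{Siegel's lemma}, in the form of Bombieri and Vaaler \cite[Section 2.9]{BG}, says that $M$ linear forms over $K$ in $2M$ variables, each of height at most $\eta$, have a common zero $\mathbf c\in K^{2M}\smallsetminus\{0\}$ with
\begin{equation}\label{eq:siegel}
h(\mathbf c)\le\eta+\log(2M)+C_K.
\end{equation}
\emph{Liouville's inequality}, a consequence of the product formula, says that if $\mathbf c,\mathbf r\in K^{2M}$ and $\mathbf c\cdot\mathbf r\ne0$, then
\begin{equation}\label{eq:liouville}
-\log\frac{|\mathbf c\cdot\mathbf r|}{|\mathbf c|\,|\mathbf r|}\le[K:\QQ]\bigl(h(\mathbf c)+h(\mathbf r)+\log(2M)\bigr).
\end{equation}
Here $K\subset\kk$, and vectors carry the maximum norm. We also need a Schwarz lemma.

\begin{lemma}\label{lem:schwarz}
Let $\varphi$ converge on $|z|\le p$, and let $n_1<\dots<n_m$ be integers. Then
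\[
\|\varphi\|_1\le\max\Bigl\{p^{-m}\|\varphi\|_p,\ p^{n_m-n_1}\max_i|\varphi(n_i)|\Bigr\}.
\]
\end{lemma}

\begin{proof}
Weierstrass division gives $\varphi=q\prod(z-n_i)+r$, with $\deg r<m$ and $\|q\|_p\le p^{-m}\|\varphi\|_p$. The remainder $r$ is the Lagrange interpolation polynomial of $\varphi$. Its $i$th denominator $\prod_{i'\ne i}(n_i-n_{i'})$ divides $(n_i-n_1)!\,(n_m-n_i)!$, so it has $p$-adic valuation at most $n_m-n_1$.
\end{proof}

The following argument is an instance of Schneider's method. As in Waldschmidt's proof of P\'olya's theorem \cite{Wal}, binomial polynomials avoid the loss of a logarithm.

\begin{proposition}\label{prop:linear}
Suppose that the sequence of a transcendental system is almost analytic. For every $\delta>0$ there is an $\epsilon>0$ such that $\#\{n<N:h(a_n)\le\epsilon N\}\le\delta N$ for all large $N$.
\end{proposition}

\begin{proof}
It suffices to treat systems normalized as in Remark~\ref{rem:normal}. Suppose that the proposition fails. Discard the exceptional set of that remark and a short initial segment of each interval $[0,N)$, and decrease $\delta$ and $c$. We obtain integers $N_j\to\infty$, positive integers $H_j=o(N_j)$, and sets $T_j\subseteq[0,N_j)$ with $|T_j|\ge2\delta N_j$, such that
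\[
h(a_n)\le H_j\quad\text{and}\quad|a_n-g(n)|\le e^{-cN_j}\qquad(n\in T_j).
\]
We take $j$ large and drop it from the notation.

Choose $n_0\in\{0,\dots,N\}$ minimizing $|T\cap[0,n_0)|-\delta n_0$, and let $n_1<n_2<\cdots$ be the elements of $T\cap[n_0,N)$. The minimum is at most $0$, so there are at least $\delta N$ such elements. Minimality also gives $n_i-n_0\le i/\delta$.

Let $D\ge8$ be an even integer, to be chosen in terms of $\delta$ and $K$. Put $B=DH$ and $M=BD/2$, so that $M=o(N)$. For $k\le B$ we have $\binom Rk\le\binom{R+B}B\le(e(1+R/B))^B$. So the vector
\[
\mathbf r_i=\Bigl(\tbinom{n_i-n_0}{k}a_{n_i}^l\Bigr)_{0\le k<B,\ 0\le l<D}
\]
has height at most $\eta(i)=B\bigl(2+\log(1+i/(\delta B))\bigr)$. The function $\eta(i)$ increases and $\eta(i)/i$ decreases. Hence $\eta(i)\le\theta i$ for $i\ge M$, where
\[
\theta=\frac2D\Bigl(2+\log\Bigl(1+\frac D{2\delta}\Bigr)\Bigr).
\]
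By \eqref{eq:siegel}, there is a non-zero polynomial
\[
P(t,z)=\sum_{k<B,\ l<D}c_{kl}\binom{t-n_0}kz^l
\]
vanishing at $(n_i,a_{n_i})$ for $1\le i\le M$, with $h(\mathbf c)\le\theta M+\log(2M)+C_K$. Scale it so that $|\mathbf c|=1$. Then $\varphi(z)=P(z,g(z))$ satisfies $\|\varphi\|_p\le p^{2B}$, and $|\varphi(n)-P(n,a_n)|\le e^{-cN}$ for $n\in T$.

Fix $\gamma\in(0,\delta/2)$ with $\gamma(1+1/\delta)\log p\le c$. We claim that $P(n_i,a_{n_i})=0$ for all $1\le i\le\gamma N$. Suppose that this holds for $i\le m$, where $M\le m<\gamma N$. By Lemma~\ref{lem:schwarz}, and since $m\ge4B$,
\[
|P(n_{m+1},a_{n_{m+1}})|\le\max\{p^{2B-m},\,p^{m/\delta}e^{-cN}\}\le p^{-m/2}.
\]
If this value is non-zero, then \eqref{eq:liouville} gives
\[
\tfrac12m\log p\le[K:\QQ]\bigl(3\theta m+2\log(2m)+C_K\bigr).
\]
Now $m\ge D^2/2$, and $\theta\to0$ as $D\to\infty$. So this inequality is false once $D$ is large in terms of $\delta$ and $K$. The claim follows by induction.

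For each large $j$ we have found a non-zero $P_j$ with $\deg_zP_j<D$ and $\deg_tP_j<DH_j=o(N_j)$, such that $P_j(n,a_n)=0$ for at least $\lfloor\gamma N_j\rfloor$ integers $n<N_j$. This contradicts Lemma~\ref{lem:zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Spread out $X$, $\Phi$, and $x$ over the integers of a number field with finitely many primes inverted. We can do so in such a way that $f$ remains a morphism, or $\Phi$ remains unramified. Lemma~\ref{lem:interp}, applied at an odd unramified prime, shows that $(a_n)$ is almost analytic. Now apply Proposition~\ref{prop:linear} to the transcendental systems given by Lemma~\ref{lem:reduction}.
\end{proof}

\section{Sharp \texorpdfstring{$\liminf$}{liminf} Height Gaps: Proof of Theorem~\ref{thm:sharp}}

\subsection{Non-vanishing of determinants}

Fix a system and functions $u_1,\dots,u_s\in F$ that are linearly independent over $K$. Let $U$ be a smooth dense open set on which they are regular. The first lemma concerns the orbit of a generic point. It is in the spirit of the uniform bounds for fibers in \cite{BGS}.

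\begin{lemma}\label{lem:generic}
There is an integer $C$ such that any $C$ distinct elements of $\NN$ include $n_1,\dots,n_s$ with $\det(\sigma^{n_r}u_l)_{r,l}\ne0$ in $F$.
\end{lemma}

\begin{proof}
Take $\mathcal B\subseteq U(\kk)$ from Lemma~\ref{lem:ball}. By Baire's theorem, some $y\in\mathcal B$ lies in no proper closed subset defined over $K$. Up to a finite set, $\NN$ is a finite union of progressions $\cP=n_0+L\NN$ on each of which
\[
g_0(m)\,u_l(\Psi^{n_0+Lm}(y))=g_l(m)\qquad(1\le l\le s)
\]
for some $g_0,\dots,g_s\in\kk\langle m\rangle$ with $g_0\neq0$.

By Lemma~\ref{lem:basic}(1), any tail of $\cP$ contains $n_1,\dots,n_s$ with $\det(u_l(y_{n_r}))\ne0$. Then $\det(\sigma^{n_r}u_l)$ is a non-zero element of $F$, so it does not vanish at $y$. Taking a tail on which $g_0$ has no zero, we see that $g_1,\dots,g_s$ are linearly independent over $\kk$.

Strassmann's bound for the number of zeros of $\sum c_lg_l$ is a locally constant function of $\mathbf c$ on the compact unit sphere of $\kk^s$, so it is bounded. Hence there is a $C$ such that no non-trivial combination $\sum c_lu_l(\Psi^n(y))$ vanishes for $C$ values of $n$. For any $C$ values of $n$, the matrix $(u_l(\Psi^n(y)))$ thus has rank $s$, and one of its minors is as required.
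\end{proof}

We now transfer this to the given orbit. It is essential that the differences between the times in the next lemma are unrestricted.

\begin{lemma}\label{lem:transfer}
With $C$ as above, any $C$ distinct elements of $\NN^*$ include $n_1,\dots,n_s$ such that $\det(u_l(n_r+i))_{r,l}$ is defined and non-zero for all $i\in\NN$ outside a set of density zero.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:generic}, we can choose $n_r=(n_{r,j})_j$ among the given elements so that $\det(\sigma^{n_{r,j}}u_l)\ne0$ for most $j$. Let $Z\subseteq Y^s$ be the complement of the open set
\[
\{(z_1,\dots,z_s)\in U^s:\det(u_l(z_r))\ne0\},
\]
and let $\Theta=\Psi\times\dots\times\Psi$. If the conclusion fails, Theorem~\ref{thm:wdml} over the field $K^*$ gives a progression $i_0+L\NN$ of indices $i$ with $(y_{n_r+i})_r\in Z$.

We argue as in \cite[Lemma 2.2]{BHS}. The points of the scheme $Y^s$ whose $\Theta$-orbit is well defined form a Noetherian space. In it, the closed sets $\bigcap_{m\le m_0}\Theta^{-Lm}(Z)$ stabilize as $m_0$ grows. So finitely many conditions force a $\Theta^L$-orbit to stay in $Z$. For most $j$, we therefore have
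\[
(y_{n_{r,j}+i})_r\in Z\qquad\text{for all }i\in i_0+L\NN.
\]
Fix such a $j$ with $\det(\sigma^{n_{r,j}}u_l)\ne0$. By Lemma~\ref{lem:basic}(1), this tuple lies in $Z$ only for a set of $i$ of density zero, a contradiction.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:sharp}}

\begin{proposition}\label{prop:log}
In a transcendental system, $\{n\geq1:h(a_n)\le A\log n\}$ has density zero for every $A>0$.
\end{proposition}

\begin{proof}
Suppose not. In Section~\ref{sec:loeb}, choose the $N_j$ so that $\{n\in\Omega:h(a_n)\le A\log N\}$ has positive measure. We derive a contradiction in five steps.

\begin{step}[A factor of logarithmic height]
For $n\in\Omega$, put
\[
E_n=\{u\in F: h(u(n))\le A'\log N\text{ for some real number }A'\}.
\]
This is a subfield of $F$ containing $K$, and $E_{n+1}=\sigma^{-1}(E_n)$. Every such subfield is finitely generated, so there are only countably many. Hence, for some field $E$ containing $a$, the measurable set $\Omega_E=\{n:E_n=E\}$ has positive measure. By Poincar\'e recurrence, $\sigma^{-L}(E)=E$ for some $L\ge1$. Therefore
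\[
\sigma^L(E)\subseteq E\qquad\text{and}\qquad\Omega_E+L\subseteq\Omega_E.
\]
Let $V\subseteq\PP^M$ be a smooth projective model of $E$. It is geometrically irreducible, of some dimension $d\ge1$. The inclusion $E\subseteq F$ and the map $\sigma^L$ give dominant rational maps $\pi\colon Y\dra V$ and $\psi\colon V\dra V$ with $\pi\circ\Psi^L=\psi\circ\pi$. Fix a real number $A'$ such that
\[
G=\{n\in\Omega_E:h(\pi(y_n))\le A'\log N\}
\]
has positive measure.
\end{step}

\begin{step}[Choice of a prime]\label{step:prime}
Enumerate $E^\times=\{w_1,w_2,\dots\}$, and put $Q_j=N_j^{1/(2d)}$. Consider the pairs $(i,n)$, with $i\le\log N_j$ and $n<N_j$, for which $w_i(n)$ is defined, non-zero, and of height at most $(\log N_j)^2$. Each such $w_i(n)$ is a unit at all but $O((\log N_j)^2)$ primes. For large $j$, there are $\gg Q_j/\log Q_j$ primes of $K$ with norm in $[Q_j,2Q_j]$. So at one of them, say $\fp_j$, the value $w_i(n)$ is a unit for all but $o(N_j)$ of these pairs.

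Let $\cO\subset K^*$ be the ultraproduct of the local rings at the $\fp_j$, and let $\fp$ be its maximal ideal. For almost every $n\in\Omega_E$, evaluation at $n$ maps $E$ into $\cO$. This property passes from $n$ to $n+L$, and we discard the null set where it fails. Reduction modulo $\fp$ gives field embeddings
\[
\ev_n\colon E\to\cO/\fp,\qquad\text{with}\quad \ev_{n+Li}=\ev_n\circ\sigma^{Li}\quad(i\in\NN).
\]

\emph{Every subset of $\Omega_E$ of positive measure contains infinitely many $n$ with the same $\ev_n$.} To see this, we may assume that the subset is internal. Let $\xi=(\xi_1,\dots,\xi_d)$ be a transcendence basis of $E/K$. For the index $j$, there are at most $(2Q_j)^d=o(N_j)$ possible residues of $\xi(n)$. By the pigeonhole principle, infinitely many of the $\ev_n$ agree on $K(\xi)$. An embedding of $K(\xi)$ has only finitely many extensions to $E$, and the assertion follows.
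\end{step}

\begin{step}[A non-zero determinant]
By Poincar\'e recurrence, $G_k=G\cap(G-Lk)$ has positive measure for infinitely many $k\ge1$. Fix such a $k$. Let $\Delta_k$ be the degree of the graph of $\psi^k$ in the Segre embedding of $\PP^M\times\PP^M$. After reordering coordinates, write the generic point of this graph as $[1:\zeta_1:\dots:\zeta_{M'}]$ with $\zeta_i\in E$. Then
\begin{equation}\label{eq:graphheight}
h\bigl([1:\zeta_1(n):\dots:\zeta_{M'}(n)]\bigr)\le2A'\log N\qquad(n\in G_k).
\end{equation}
For an integer $b\ge1$, let $u_1,\dots,u_s$ be a maximal $K$-linearly independent family of monomials of degree at most $b$ in the $\zeta_i$. Thus $s\sim\Delta_kb^d/d!$ as $b\to\infty$. Let $C$ be the constant of Lemma~\ref{lem:transfer} for this family.

By Birkhoff's theorem, there are a $\gamma>0$ and a set of $n\in G_k$ of positive measure for which $\{i\in\NN:n+Li\in G_k\}$ has a natural density, at least $\gamma$. By Step~\ref{step:prime}, we can choose a finite set $J$ of at least $2C/\gamma$ such $n$, all with the same $\ev_n$. On average over $i$, at least $2C$ elements of $J+Li$ lie in $G_k$. So there is a subset $J'\subseteq J$ of size $C$ such that $J'+Li\subseteq G_k$ for a set of $i$ of positive upper density.

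Apply Lemma~\ref{lem:transfer} to $J'$ and translate by a suitable $Li$. We obtain $n_1,\dots,n_s\in G_k$ such that
\[
\ev_{n_1}=\dots=\ev_{n_s}\qquad\text{and}\qquad\mathcal D=\det(u_l(n_r))\ne0.
\]
\end{step}

\begin{step}[Bounding the degrees]
We estimate $\mathcal D$ by the determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}. Let $\partial_1,\dots,\partial_d$ be the $K$-derivations of $E$ dual to $\xi$. For $u\in E$ and each integer $q\ge1$,
\begin{equation}\label{eq:taylor}
u(n_r)\equiv\sum_{\alpha\in\NN^d,\ |\alpha|<q}\frac{(\partial^\alpha u)(n_1)}{\alpha!}\bigl(\xi(n_r)-\xi(n_1)\bigr)^\alpha\pmod{\fp^q}.
\end{equation}
Indeed, both sides define $K$-algebra homomorphisms $E\to\cO/\fp^q$. They agree on $K(\xi)$, and they agree modulo $\fp$. As $E/K(\xi)$ is finite and separable, they are equal.

Let $\nu(s)$ be the least possible sum of the degrees of $s$ distinct monomials in $d$ variables. Then
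\[
\nu(s)\sim\frac d{d+1}(d!)^{1/d}s^{1+1/d}\sim\frac d{d+1}\Delta_k^{1/d}\,bs\qquad(b\to\infty).
\]
Substitute \eqref{eq:taylor}, with $q>\nu(s)$, into each row of $\mathcal D$ and expand by multilinearity. A term in which two rows use the same $\alpha$ vanishes. Hence $\mathcal D\in\fp^{\nu(s)}$.

On the other hand, \eqref{eq:graphheight} gives $h(\mathcal D)\le\log s!+2A'bs\log N$. Since $\mathcal D\ne0$ and $\fp_j$ has norm at least $N_j^{1/(2d)}$, the product formula yields
\[
\nu(s)\frac{\log N}{2d}\le[K:\QQ]\bigl(\log s!+2A'bs\log N\bigr).
\]
As $N_j\to\infty$, it follows that $\nu(s)\le4d[K:\QQ]A'bs$. Letting $b\to\infty$, we find
\begin{equation}\label{eq:bounded}
\Delta_k\le\bigl(4(d+1)[K:\QQ]A'\bigr)^d.
\end{equation}
This bound is independent of $k$, and it holds for infinitely many $k$.
\end{step}

\begin{step}[Regularization]
Let $\mathcal H$ be the hyperplane class on $V$. Computing on the graph, we have
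\[
\Delta_k=\sum_{i=0}^d\binom di\bigl((\psi^k)^*\mathcal H\bigr)^i\cdot\mathcal H^{d-i},
\]
and all terms are non-negative. By \eqref{eq:bounded} and the term $i=d$, the map $\psi$ has topological degree one, so it is birational. By the term $i=1$, the degrees $(\psi^k)^*\mathcal H\cdot\mathcal H^{d-1}$ are bounded along an infinite sequence.

Over an algebraically closed field of characteristic zero, a birational self-map with this property is birationally conjugate to an automorphism. This is the combination of a theorem of Cantat and Xie with Weil's regularization theorem; see \cite[Theorem B and the statement following it]{CX}. So, after enlarging $K$, we have a variety $V'$ with an automorphism $\psi'$, a dominant map $\pi'\colon Y\dra V'$, and a function $a'\in K(V')$ such that
\[
\pi'\circ\Psi^L=\psi'\circ\pi'\qquad\text{and}\qquad a=a'\circ\pi'.
\]

In each residue class modulo $L$, choose an $r$ such that $\pi'$ is regular at $y_r$. Then $\pi'(y_{r+Lm})=\psi'^{\,m}(\pi'(y_r))$ whenever $\pi'$ is regular at $y_{r+Lm}$. By Lemma~\ref{lem:basic}(1),
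\[
a_{r+Lm}=a'\bigl(\psi'^{\,m}(\pi'(y_r))\bigr)
\]
for $m$ outside a set of density zero. Apply Lemma~\ref{lem:interp}(2) at an odd unramified prime where $\psi'$ and the finitely many points $\pi'(y_r)$ have good reduction. It shows that $(a_n)$ is almost analytic. By Proposition~\ref{prop:linear}, the set $\{n:h(a_n)\le A\log n\}$ then has density zero, contrary to our assumption.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The classes outside $\Ntr$ satisfy (1), by Lemma~\ref{lem:basic}(3). By Lemma~\ref{lem:reduction} and Proposition~\ref{prop:log}, the set $S_A=\{n\in\Ntr:h(a_n)\le A\log n\}$ has density zero for each integer $A\ge1$. Choose $M_1<M_2<\cdots$ such that $|S_A\cap[0,N)|\le N/A$ for all $N\ge M_A$. The sets $S_A$ increase with $A$, so $S=\bigcup_A\bigl(S_A\cap[M_A,M_{A+1})\bigr)$ has density zero. With this $S$, every class in $\Ntr$ satisfies (2).
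\end{proof}

\section{Counting values of small height: Proof of Theorem~\ref{thm:count}}

We need a quantitative replacement for Lemma~\ref{lem:zero}. It is a transcendence measure for the interpolating function, analogous to Nishioka's zero estimate for Mahler functions \cite{Nis}. For a polynomial $P$, let $\|P\|$ be the largest $p$-adic absolute value of a coefficient.

\begin{proposition}\label{prop:measure}
Consider a transcendental system with $a_n=g(n)$ for all $n$, where $g$ is as in Remark~\ref{rem:normal}. There are $C>0$ and $\ell\in\NN$ with the following property. If $D\ge1$, and $P\in K[t,z]$ is non-zero with $\deg_zP\le D$ and $D+\deg_tP+h(P)\le\Sigma$, then
\[
\|P(t,g(t))\|_1\ge\|P\|\exp(-C\Sigma D^{\ell+2}).
\]
\end{proposition}

\begin{proof}
\setcounter{step}{0}
We show that a counterexample would force $a_n$ to be a rational function of $n$. All constants depend only on the system and on $g$.

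\begin{step}[A recurrence]
The subfield $\QQ(t,a,\sigma a,\dots)$ of $F$ is finitely generated. So there are $\ell\in\NN$ and $Q_0,Q_1\in\ZZ[t,z_0,\dots,z_\ell]$ such that $Q=Q_0z_{\ell+1}-Q_1$ vanishes at $(t,a,\dots,\sigma^{\ell+1}a)$, while $Q_0(t,a,\dots,\sigma^\ell a)\neq0$. Put $g_i=g(t+i)$. Evaluating at the non-negative integers, we see that
\[
Q(t,g_0,\dots,g_{\ell+1})=0,\qquad Q_0(t,g_0,\dots,g_\ell)\ne0
\]
as power series. By Strassmann's theorem, there is an $n_0$ with $Q_0(n,a_n,\dots,a_{n+\ell})\ne0$ for all $n\ge n_0$.
\end{step}

\begin{step}[An algebraic approximation]
Replace $P$ by the primitive integral multiple of the product of its conjugates. This multiplies $D$ and $\Sigma$ by bounded factors. By Gauss's lemma, it does not increase $\|P(t,g)\|_1/\|P\|$. So we may assume that $P\in\ZZ[t,z]$ is primitive. The case $\deg_zP=0$ is trivial, so we may also assume that $\deg_zP=D$.

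Let $\mathcal K$ be an algebraic closure of the completion of the fraction field of $\mathbb C_p\langle t\rangle$ for the norm $\|\cdot\|_1$, and write $|\cdot|$ for its absolute value. Extend $t\mapsto t+1$ to an isometric automorphism $\sigma$ of $\mathcal K$ fixing $\mathbb C_p$. By Gauss's lemma,
\[
|P(t,g)|=\prod_\alpha\frac{|g-\alpha|}{\max(1,|\alpha|)},
\]
where $\alpha$ runs over the roots of $P(t,\cdot)$ in $\mathcal K$. Roots with $|\alpha|>1$ contribute $1$. If the desired inequality fails, some root therefore satisfies
\[
|g-\alpha|\le\rho:=\exp(-C\Sigma D^{\ell+1}).
\]
Put $\alpha_i=\sigma^i\alpha$ and $\beta=Q(t,\alpha_0,\dots,\alpha_{\ell+1})$. Then $|g_i-\alpha_i|\le\rho$. Hence $|\beta|\le\rho$, and $Q_0(t,\alpha_0,\dots,\alpha_\ell)\ne0$ if $C$ is large.
\end{step}

\begin{step}[The approximation satisfies the recurrence]
Let $b(t)$ be the leading coefficient of $P$ in $z$, and let $q$ be the total degree of $Q$. Consider
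\[
\mathcal R(t,w)=\prod_{i=0}^{\ell+1}b(t+i)^{qD^{\ell+1}}\cdot\prod_{\xi_0,\dots,\xi_{\ell+1}}\bigl(w-Q(t,\xi_0,\dots,\xi_{\ell+1})\bigr),
\]
where $\xi_i$ runs over the $D$ roots of $P(t+i,\cdot)$. By the theorem on symmetric functions, $\mathcal R$ is a non-zero element of $\ZZ[t,w]$. It satisfies $\mathcal R(t,\beta)=0$.

For $t$ and $w$ on the complex unit circle, the complex absolute value of $\mathcal R(t,w)$ is at most
\[
C_1^{D^{\ell+2}}\prod_{i=0}^{\ell+1}\mathrm M\bigl(P(t+i,\cdot)\bigr)^{qD^{\ell+1}}\le\exp(C_2\Sigma D^{\ell+1}),
\]
where $\mathrm M$ is the Mahler measure. The same bound holds for the coefficients of $\mathcal R$. Let $r(t)$ be the lowest non-zero coefficient of $\mathcal R$ as a polynomial in $w$. Since $r$ has integer coefficients, we get $|r|\ge\exp(-C_2\Sigma D^{\ell+1})$ in $\mathcal K$. If $\beta\ne0$, the equation $\mathcal R(t,\beta)=0$ gives $|r|\le|\beta|\le\rho$. Taking $C>C_2$, we conclude that $\beta=0$.
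\end{step}

\begin{step}[Conclusion]
The field $\Qbar(t,\alpha_0,\dots,\alpha_\ell)$ is now stable under $\sigma$, so $\alpha\in\Qbar(t)$ by Lemma~\ref{lem:basic}(2). Write $\alpha=u/v$ with coprime polynomials $u$ and $v$. Scale them so that a coefficient of $vz-u$ of largest $p$-adic absolute value equals $1$. The Galois conjugates of $\alpha$ are roots of $P$, so the coefficients of $vz-u$ lie in a number field of degree at most $D$. Since $vz-u$ divides $P$, it has height $O(\Sigma)$ by Gelfond's inequality \cite[Theorem 1.6.13]{BG}.

For $n_0\le n\le n_0+\ell$, the number $v(n)a_n-u(n)$ thus has degree $O(D)$ and height $O(\Sigma)$. Its $p$-adic absolute value is at most $|vg-u|\le\rho$. If $C$ is large, it vanishes by the product formula. As $u$ and $v$ are coprime, $\alpha$ is regular at these $n$, with $\alpha(n)=a_n$.

Both $\alpha(n)$ and $a_n$ satisfy the recurrence $Q=0$, and $Q_0(n,a_n,\dots,a_{n+\ell})\ne0$ for $n\ge n_0$. By induction, $\alpha$ is regular at $n$ and $\alpha(n)=a_n$ for all $n\ge n_0$. This contradicts Lemma~\ref{lem:basic}(3).\qedhere
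\end{step}
\end{proof}

We combine this measure with an auxiliary polynomial, in the manner of Masser \cite{Mas}.

\begin{proposition}\label{prop:count}
Suppose that the sequence of a transcendental system is analytic. Then there is a $\kappa$ such that $\#\{n\le N:h(a_n)\le H\}=O(H(\log N)^\kappa)$, uniformly for $H\ge1$ and $N\ge3$.
\end{proposition}

\begin{proof}
Normalize as in Remark~\ref{rem:normal}, and let $T$ be the set to be counted. For a large integer constant $\lambda$, put
\[
B=\lambda\lceil H\rceil,\qquad D=2\lambda\lceil\log N\rceil,\qquad M=BD/2.
\]
We may assume that $|T|\ge M$. For $n\in T$, the vector $(n^ka_n^l)_{0\le k<B,\,0\le l<D}$ has height at most $B\log N+DH\le3M/\lambda$. By \eqref{eq:siegel}, there is a polynomial $P\in K[t,z]$ with $\deg_tP<B$, $\deg_zP<D$, and $\|P\|=1$, which vanishes at $(n,a_n)$ for $M$ elements $n\in T$, and which satisfies
\[
h(P)\le3M/\lambda+\log(2M)+C_K.
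\]
Let $\varphi(z)=P(z,g(z))$. Lemma~\ref{lem:schwarz} gives $\|\varphi\|_1\le p^{B-M}\le p^{-M/2}$. If $\lambda$ is large, then
\[
[K:\QQ]\bigl(6M/\lambda+2\log(2M)+C_K\bigr)<\tfrac12M\log p,
\]
so \eqref{eq:liouville} forces $\varphi$ to vanish on all of $T$. A second application of Lemma~\ref{lem:schwarz} gives $\|\varphi\|_1\le p^{B-|T|}$. Proposition~\ref{prop:measure} applies with $\Sigma=O(H\log N)$, and it yields $|T|=O(H(\log N)^{\ell+3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
After spreading out, Lemma~\ref{lem:interp}(2) shows that $(a_n)$ is analytic. Apply Proposition~\ref{prop:count} to the transcendental systems given by Lemma~\ref{lem:reduction}.
\end{proof}

\section{Applications of Theorems~\ref{thm:sharp}, \ref{thm:linear}, and~\ref{thm:count}}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
As in Lemma~\ref{lem:basic}(1), the orbit is dense in $X$ along every progression. Since $f$ is non-constant, $(a_n)$ is constant on no progression. So every map $R$ in Theorem~\ref{thm:sharp} has degree at least one.
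\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
By Theorem~\ref{thm:linear}, $\Ntr$ is empty. So on each residue class we eventually have $a_n=u(n)/v(n)$, with coprime polynomials $u$ and $v$ over a number field. The $a_n$ are integral outside a fixed finite set of primes. If $v$ were non-constant, infinitely many primes would divide its values on the tail of that class. Only finitely many primes can divide both $u(n)$ and $v(n)$ for some $n$, so this is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Apply Lemma~\ref{lem:ball} to a smooth dense open set on which $f$ is defined. Using \'etale coordinates, we see that the algebraic points are $p$-adically dense in $\mathcal B$, and hence Zariski dense in $X$. For each such point the sequence $(a_n)$ is analytic, so Propositions~\ref{prop:linear} and~\ref{prop:count} apply.
\end{proof}

\end{document}
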